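\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Classification of integrable macroscopic fluctuation theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the equations of macroscopic fluctuation theory in one space dimension have higher local conservation laws. For a driven lattice gas with one species, diffusivity $D$, mobility $\sigma$ and drift $F$, this happens exactly when $D^{-1/2}$ is affine and $\sigma D^{-1/2}$ and $FD^{-1/2}$ are quadratic. For any number of species, an arbitrary diffusion matrix and no drift, we prove that the integrable theories are exactly those which split into independent theories with identity diffusion matrix and quadratic mobility, each in its own Lagrangian frame.
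\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Macroscopic fluctuation theory \cite{BDGJL} describes the large deviations of a diffusive lattice gas by a Hamiltonian system of partial differential equations. For several models this system has been solved by inverse scattering. These include the weak noise Kardar-Parisi-Zhang (KPZ) equation \cite{KLD}, the Kipnis-Marchioro-Presutti (KMP) model \cite{BSM}, the symmetric exclusion process \cite{MMS}, and weakly asymmetric KMP and zero range models \cite{Mee,ZRP}. The classification of the driven lattice gases with integrable equations is posed as an open problem in \cite{ZRP}.

We solve this problem for one species, taking integrability to mean the existence of higher local conservation laws. Our main result goes further and classifies the undriven theories with any number of species and any density dependent diffusion matrix. For driven theories with several species we prove necessary conditions only. They suffice to exclude the ABC model.

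The closest earlier work is the classification by Mikhailov-Shabat-Yamilov \cite{MSY} of two-component systems of nonlinear Schr\"odinger type. Their list contains the one-species family with constant diffusivity which appears below, so the integrability of that family is not new. To our knowledge, the converse for general diffusivity under the hypothesis of a single extra conservation law is new, as is the classification for several species.

The rest of this section gives the definitions and states the results. Section \ref{s.proofs} contains the proofs which are not given here. Section \ref{s.discuss} discusses related work and the questions which remain.

\subsection{Notation}
Throughout, $n\geq 1$ is the number of species and $U\subset\R^n$ is an open convex set of densities. Functions on $U$ are real analytic. Primes denote derivatives of such functions, $\partial_y$ is the derivative in the direction $y$, and the subscripts $x,t$ denote derivatives of fields. Fields are smooth and periodic in $x$, with arbitrary period, and $\int$ is the integral over a period. {\it Quadratic} means polynomial of degree at most two.

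\subsection{The equations and their conservation laws}\label{s.equations}

\begin{definition}
A {\it system} on $U$ is a triple $(D,\sigma,F)$, where $D(\rho)$ and $\sigma(\rho)$ are $n\times n$ matrices, $F(\rho)\in\R^n$, $\sigma$ is symmetric and positive definite, and the {\it Einstein relation}
\begin{equation}\label{e.einstein}
D=\sigma\,\Phi''
\end{equation}
holds for some function $\Phi$ with positive definite Hessian.
\end{definition}

By (\ref{e.einstein}), $D\sigma$ is symmetric and $D$ is diagonalizable with positive eigenvalues. Write $d_a(\rho)$ for the distinct eigenvalues, $E_a(\rho)$ for the eigenspaces and $P_a(\rho)$ for the spectral projections. We assume that the number of distinct eigenvalues is constant on $U$, which can always be arranged by shrinking $U$. Then $d_a$ and $P_a$ are analytic.

A system encodes the fluctuating hydrodynamics $\rho_t=\big(D\rho_x+F+\sqrt{\epsilon\sigma}\,\dot W\big)_x$. Its optimal fluctuations solve
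\begin{equation}\label{e.mft}
\rho_t=\partial_x\frac{\delta H}{\delta u},\qquad u_t=\partial_x\frac{\delta H}{\delta\rho},\qquad
H=\int\Big(u\cdot\big(D(\rho)\rho_x+F(\rho)\big)+\tfrac12\,u\cdot\sigma(\rho)u\Big)dx,
\end{equation}
where $-u$ is the gradient of the usual response field. These equations are Hamiltonian for the bracket
\begin{equation}\label{e.bracket}
\{P,Q\}=\int\Big(\frac{\delta P}{\delta\rho}\cdot\partial_x\frac{\delta Q}{\delta u}-\frac{\delta Q}{\delta\rho}\cdot\partial_x\frac{\delta P}{\delta u}\Big)dx .
\end{equation}
This is the canonical bracket of the pair $(h,u)$, where $h_x=\rho$.

A {\it local functional} is $Q=\int q\,dx$, where $q$ is an analytic function of $\rho$, $u$ and finitely many of their $x$-derivatives, defined near the constant states with $\rho\in U$ and $u=0$. It is a {\it conservation law} if $\{Q,H\}=0$. Every system conserves
\begin{equation}\label{e.trivial}
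\int 1\,dx,\qquad \int\rho\,dx,\qquad\int u\,dx,\qquad\int u\cdot\rho\,dx,\qquad H .
\end{equation}
The first four have zero bracket with every local functional.

Give $u$ and $\partial_x$ {\it weight} one, and $\rho$ weight zero. Expanding $q$ gives $Q=\sum_{w\geq0}Q_{(w)}$, where $Q_{(w)}$ has weight $w$. Weights add under the bracket. The {\it order} of $Q$ is the supremum of the $w$ with $Q_{(w)}\neq0$. For $w\geq2$ let $C_w(\rho)$ be the matrix multiplying $\partial_x^{w-1}\rho$ in $\delta Q_{(w)}/\delta u$. If $Q$ has finite order $m\geq2$, we call $C_m$ its {\it leading coefficient}. Thus $H$ has order two and leading coefficient $D$. The following lemma is proved in Section \ref{s.symbols}.

\begin{lemma}\label{l.order}
Let $Q$ be a nonzero conservation law of $(D,\sigma,F)$.
\begin{enumerate}
\item The order $m$ of $Q$ is finite. If $m\geq2$, then $C_m\not\equiv0$.
\item $Q_{(m)}$ is a conservation law of $(D,\sigma,0)$.
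\item The restriction of $Q$ to $u=0$ is the integral of an affine function of $\rho$.
\end{enumerate}
\end{lemma}

\begin{definition}\label{d.integrable}
A system is {\it integrable} if for each $a$ it has a conservation law of order at least three whose leading coefficient is a scalar function times $P_a$.
\end{definition}

We thus ask for just one higher conservation law per diffusion mode, of any order. When $n=1$ the condition on the leading coefficient is empty.

\subsection{Lagrangian frames and products}\label{s.frames}
In one dimension, distance may be measured by the amount of any positive conserved quantity. For one species these changes of frame were studied in \cite{RGIB}. We need a version in which different groups of species use different frames.

Let $n=n_1+\cdots+n_\nu$. Let $\ell_a:\R^n\to\R$ and $L_a:\R^n\to\R^{n_a}$ be affine maps with $\ell_a>0$ on $U$, and set
$$
\rho^a=\frac{L_a(\rho)}{\ell_a(\rho)},\qquad N_a=\ell_a\,\frac{\partial\rho^a}{\partial\rho}=L_a'-\rho^a\ell_a' .
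$$
Assume that the $n\times n$ matrix $N$ with block rows $N_1,\ldots,N_\nu$ is invertible on $U$.

\begin{definition}
A system $(D,\sigma,F)$ is a {\it product} of the systems $(D^a,\sigma^a,F^a)$ if, for some such affine maps and all $a,b$,
\begin{equation}\label{e.product}
N_aD=\ell_a^{-2}D^a(\rho^a)N_a,\qquad N_a\sigma N_b^{\top}=\delta_{ab}\,\ell_a^{-1}\sigma^a(\rho^a),\qquad N_aF=F^a(\rho^a).
\end{equation}
When $\nu=1$ we call this a {\it change of frame}.
\end{definition}

\begin{lemma}\label{l.product}
For a product, define $x^a$ and $u^a$ by $dx^a=\ell_a\,dx$ and $u=\sum_a\ell_aN_a^{\top}u^a$. Under the evolution (\ref{e.mft}), each pair $(\rho^a,u^a)$, as a function of $x^a$, evolves by the equations of the $a$-th factor. A conservation law of that factor, of order $m\geq2$ and leading coefficient $\Id$, is a conservation law of the product, of order $m$ and leading coefficient $\ell_a^{-m}N^{-1}\Pi_aN$. Here $\Pi_a$ is the projection onto the $a$-th block of coordinates.
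\end{lemma}

\begin{proof}
Let $h_x=\rho$, and put $x^a=\ell_a(0)x+\ell_a'h$ and $h^a=L_a(0)x+L_a'h$. Then $dh^a/dx^a=\rho^a$. A periodic variation $\delta h$ changes $h^a$, at fixed $x^a$, by $N_a\delta h$. Hence
$$
\sum_a\int u^a\cdot\delta h^a\,dx^a=\int u\cdot\delta h\,dx .
$$
Since $N$ is invertible, the map $(h,u)\mapsto(h^a,u^a)_{a}$ has bijective differential, so it is canonical. By (\ref{e.product}), $H$ is the sum of the Hamiltonians of the factors. This proves the first claim. The substitution $\partial_{x^a}=\ell_a^{-1}\partial_x$ preserves locality and weights, and $\partial_{x^a}^{m-1}\rho^a=\ell_a^{-m}N_a\partial_x^{m-1}\rho$ up to products of lower derivatives. This proves the second.
\end{proof}

\begin{example}
Take $\ell_1=1$, $L_1=\rho_1$, $\ell_2=\rho_1$, $L_2=\rho_2$ and $D^1=D^2=1$. Then
$$
D=\begin{pmatrix}1&0\\ \rho_2\rho_1^{-1}(1-\rho_1^{-2})&\rho_1^{-2}\end{pmatrix}.
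$$
With the exclusion mobility for the first factor and the KMP mobility for the second, this corresponds to exclusion particles which carry energies and exchange them with the neighboring particles.
\end{example}

\subsection{One species}

\begin{theorem}\label{t.one}
Let $n=1$. The following are equivalent.
\begin{enumerate}
\item There is a conservation law outside the linear span of (\ref{e.trivial}).
\item There is a conservation law of every order.
\item $D^{-1/2}$ is affine, and $\sigma D^{-1/2}$ and $FD^{-1/2}$ are quadratic.
\end{enumerate}
\end{theorem}

All the solved models listed above satisfy (3). The theorem also decides whole families at once. A symmetric zero range process has $D=\varphi'$ and $\sigma=2\varphi$, where $\varphi(\rho)$ is the mean jump rate and $\varphi(0)=0$. It is integrable exactly when $\varphi(\rho)=\rho/(c_0+c_1\rho)$. Brownian particles with pressure $P(\rho)$ have $D=P'$ and $\sigma=2\rho$. They are integrable exactly when $P$ is of this same form, as it is for hard rods.

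\subsection{Any number of species}
The following is the main result of the paper.

\begin{theorem}\label{t.many}
Let $n\geq1$ and $F=0$. The following are equivalent.
\begin{enumerate}
\item The system is integrable.
\item For every $a$ and every $m\geq3$ there is a conservation law of order $m$ with leading coefficient $d_a^{m/2}P_a$.
\item The system is a product of systems $(\Id,\sigma^a,0)$ with $\sigma^a$ quadratic.
\end{enumerate}
\end{theorem}

So modes with different diffusivities cannot interact in an integrable way, except through the choice of frame. Within one mode, every quadratic mobility obeying the Einstein relation is integrable, with no further algebraic condition. Examples are the multi-species exclusion and inclusion mobilities $\mathrm{diag}(\rho)\mp\rho\rho^{\top}$, and the matrix KMP mobility $\sigma(\rho)u=\rho u\rho$ on positive definite matrices, for which $\Phi=-\log\det\rho$.

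\subsection{Several driven species}

\begin{theorem}\label{t.drift}
If $(D,\sigma,F)$ is integrable, then $(D,\sigma,0)$ satisfies the conditions of Theorem \ref{t.many}. If moreover $D=\Id$, then $F$ is quadratic and the commutative product $y\circ z:=F''(y,z)$ is associative.
\end{theorem}

The weakly asymmetric ABC model \cite{CDE} has three densities with sum one, $D=\Id$, and $F_i=\beta\rho_i(\rho_{i+1}-\rho_{i-1})$ with indices modulo three. The coupled KPZ equations with the trilinear condition \cite{FH} have $D=\sigma=\Id$ and $F=\frac12\rho\circ\rho$, where $w\cdot(y\circ z)$ is symmetric in $w,y,z$.

\begin{corollary}
The ABC system is not integrable for any $\beta\neq0$. A coupled KPZ system with the trilinear condition is integrable if and only if an orthogonal change of basis splits it into independent one-species systems.
\end{corollary}

\begin{proof}
Let $e=(1,\omega,\omega^2)$ with $\omega=e^{2\pi i/3}$. For the ABC model, $e\circ e=2\sqrt3\,i\beta\,\bar e$ and $e\circ\bar e=0$. Thus $(e\circ e)\circ\bar e=12\beta^2e$, whereas $e\circ(e\circ\bar e)=0$.

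In the KPZ case, associativity makes the symmetric operators $z\mapsto y\circ z$ commute. In a common orthonormal eigenbasis, $e_i\circ e_j$ is a multiple of both $e_i$ and $e_j$, so it vanishes for $i\neq j$. For the converse, add the third order conservation laws given by Theorem \ref{t.one}, normalized to have leading coefficient one.
\end{proof}

\section{Resonances and higher conservation laws}\label{s.proofs}

We first express the bracket in terms of plane waves, so that conservation becomes a question of divisibility of polynomials. We then treat the case $D=\Id$, and finally reduce a general diffusion matrix to that case.

\subsection{Symbols}\label{s.symbols}
We use the symbolic representation of Gel'fand-Dikii \cite{GD}. Fix a point of $U$, move it to the origin, and expand functionals in Taylor series. A term has {\it bidegree} $(r,s)$ if it has degree $r$ in $u$ and degree $s$ in $\rho$. Terms with $r+s\leq1$ have zero bracket with everything and never occur in a bracket, so we ignore them.

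Let $P$ have bidegree $(r,s)$. Substitute
$$
u=\sum_{i=1}^r v_ie^{-p_ix},\qquad\rho=\sum_{j=1}^s y_je^{k_jx}
$$
in its density, keep the part which is linear in each $v_i$ and each $y_j$, and restrict to the hyperplane $\sum p_i=\sum k_j$. The result is the {\it symbol} $\widehat P$. It is polynomial in the momenta $p_i,k_j$, and symmetric in the $u$-legs $(v_i,p_i)$ and in the $\rho$-legs $(y_j,k_j)$. The map $P\mapsto\widehat P$ is a bijection onto such expressions, since total derivatives correspond to multiples of $\sum k_j-\sum p_i$. All polynomials in the momenta are considered on this hyperplane.

By (\ref{e.bracket}), the symbol of $\{P,Q\}$ is computed as follows. Distribute the legs between $P$ and $Q$. Give $P$ an extra $\rho$-leg and $Q$ an extra $u$-leg, with the common momentum $\kappa$ forced by the hyperplane condition. Contract these two legs and multiply by $\kappa$. Sum over all distributions, and subtract the same sum with $P$ and $Q$ exchanged.

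In particular, let $C$ be a diagonalizable matrix, and let the $y_j$ and $v_i$ be eigenvectors of $C$ and $C^{\top}$ with eigenvalues $c_j$ and $c_i'$. Then
\begin{equation}\label{e.multiplier}
\Big\{\,\cdot\,,\int u\cdot C\partial_x^{m-1}\rho\,dx\Big\}\quad\text{multiplies the symbol by}\quad\sum_jc_jk_j^m-\sum_ic_i'p_i^m .
\end{equation}
When $m=2$ and the eigenvalues are positive, this multiplier is a nonzero polynomial unless $(r,s)=(1,1)$. Indeed it is definite in bidegrees $(2,0)$ and $(0,2)$, and a nondegenerate quadratic form in three or more variables cannot vanish on a hyperplane.

\begin{proof}[Proof of Lemma \ref{l.order}]
We claim that, for any integer $m$,
\begin{equation}\label{e.claim}
\text{if $Q$ has a nonzero Taylor term of weight $>m$, then it has one of bidegree $(1,1)$.}
\end{equation}
Among the terms of weight greater than $m$, take those with least $r+s$, then those of greatest weight, and then the one with least $r$. Call it $P$. The corresponding component of $\{Q,H\}=0$ is $\{P,\int u\cdot D(0)\rho_x\,dx\}=0$. So $P$ has bidegree $(1,1)$, which proves (\ref{e.claim}).

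The term of bidegree $(1,1)$ and weight $w\geq2$ is $\int u\cdot C_w(0)\partial_x^{w-1}\rho\,dx$. Only finitely many $C_w$ are nonzero, because $\delta Q/\delta u$ involves finitely many derivatives. Part (1) now follows from (\ref{e.claim}) and analyticity. Part (2) is the component of $\{Q,H\}=0$ of highest weight. For (3), suppose that $Q$ has a nonzero term with $r=0$ and $s\geq2$. Take such a term with least $s$ and then greatest weight. It too has zero bracket with $\int u\cdot D(0)\rho_x\,dx$, which is impossible.
\end{proof}

Define
$$
I_m=\int u\cdot\partial_x^{m-1}\rho\,dx,\qquad\Omega_m=\sum_jk_j^m-\sum_ip_i^m ,
$$
so that $\{\,\cdot\,,I_m\}$ multiplies symbols by $\Omega_m$. In bidegree $(1,1)$ every $\Omega_m$ is zero. The next lemma says that two-body collisions conserve all power sums of the momenta, while larger collisions do not.

\begin{lemma}\label{l.divide}
\leavevmode
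\begin{enumerate}
\item In bidegrees $(2,2)$, $(2,1)$, $(1,2)$ and $(2,0)$, $\Omega_2$ divides $\Omega_l$ for every $l\geq1$.
\item If $\max(r,s)\geq3$, then $\Omega_2$ and $\Omega_3$ are coprime.
\item If $r\geq1$, $s\geq3$ and $m\geq3$, then $\Omega_2$ and $\Omega_m$ are coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
In bidegree $(2,2)$ we have $\Omega_2=2(k_1-p_1)(k_1-p_2)$. It vanishes only when $\{k_1,k_2\}=\{p_1,p_2\}$, and then $\Omega_l=0$. The other cases of (1) follow by setting momenta to zero.

The rank of $\Omega_2$ on the hyperplane is $r+s-1$ if $r\neq s$, and $r+s-2$ if $r=s$. So if $\max(r,s)\geq3$ and $r+s\geq4$, the rank is at least three and $\Omega_2$ is irreducible. It then suffices to find one zero of $\Omega_2$ at which the other polynomial does not vanish.

For (2), give three legs of the same type the momenta $1,\omega,\omega^2$, and give the other legs momentum zero. This also covers $r+s=3$, where the zeros of $\Omega_2$ are the multiples of this point and of its conjugate.

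For (3), take $p_1=k_1+k_2+k_3$ and let all remaining momenta be zero. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $k_1,k_2,k_3$, so that $\Omega_2=-2e_2$. When $e_2=0$, Newton's identities show that $\Omega_m$ is a polynomial in $e_1,e_3$ containing the term $m\,e_1^{m-3}e_3$.
\end{proof}

\subsection{Necessary conditions for identity diffusion matrix}\label{s.necessary}
In this subsection and the next, $D=\Id$. Then $H=I_2+V$, where $V$ is the integral of
$$
V(\rho,u)=u\cdot F(\rho)+\tfrac12\,u\cdot\sigma(\rho)u .
$$
Let $Q$ be a conservation law of order $m\geq3$ with scalar leading coefficient. The part of $Q$ with the most derivatives commutes with $I_2$, so it has bidegree $(1,1)$. After multiplying by a constant we may therefore write
$$
Q=I_m+Q_1+Q_2+\cdots,
$$
where $Q_j$ has $m-1-j$ derivatives.

We will use $Q$ to build other conservation laws term by term, by an argument of Sanders-Wang \cite{SW1}. Fix $l\geq3$ and let $T=T_0+\cdots+T_{j-1}$, where $T_0=I_l$ and $T_i$ has $l-1-i$ derivatives. Call $T$ a {\it $j$-approximation} if $\{T,H\}$ has at most $l+1-j$ derivatives and $\{T,Q\}$ has at most $l+m-1-j$. Let $A$ and $B$ be the parts of these two brackets with exactly those numbers of derivatives. Note that $A=\{T_{j-1},V\}$.

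\begin{lemma}\label{l.extend}
For a $j$-approximation we have $\Omega_m\widehat A=\Omega_2\widehat B$. Suppose that $A$ and $B$ vanish in bidegree $(1,1)$, and that $\Omega_2$ divides $\widehat A$ in all other bidegrees. Define $\widehat T_j=-\widehat A/\Omega_2$, with no term of bidegree $(1,1)$. Then $T+T_j$ is a $(j+1)$-approximation.
\end{lemma}

\begin{proof}
Since $\{Q,H\}=0$, the Jacobi identity gives $\{\{T,H\},Q\}=\{\{T,Q\},H\}$. The part with the most derivatives is $\{A,I_m\}=\{B,I_2\}$, which is the first claim. It follows that $\{T_j,I_2\}=-A$ and $\{T_j,I_m\}=-B$.
\end{proof}

The functional $I_l$ is a $1$-approximation, with $\widehat A=-\Omega_l\widehat V$ and $\widehat B=-\Omega_l\widehat Q_1$. If $\sigma$ and $F$ are quadratic, Lemma \ref{l.divide}(1) shows that it extends to a $2$-approximation with
\begin{equation}\label{e.first}
\widehat T_1=\frac{\Omega_l}{\Omega_2}\,\widehat V\qquad\text{outside bidegree }(1,1).
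\end{equation}

\begin{proposition}\label{p.necessary}
If $(\Id,\sigma,F)$ is integrable, then $\sigma$ and $F$ are quadratic and the product $y\circ z=F''(y,z)$ is associative.
\end{proposition}

\begin{proof}
The equation $\{Q,H\}=0$ gives $\Omega_2\widehat Q_1=\Omega_m\widehat V$. The symbols of $V$ do not depend on the momenta. By Lemma \ref{l.divide}(3) they vanish when $s\geq3$, so $\sigma$ and $F$ are quadratic.

Now take the $2$-approximation (\ref{e.first}) with $l=3$. In bidegree $(1,2)$ we have $\widehat V=v\cdot(y_1\circ y_2)$ and $\Omega_3/\Omega_2=\frac32(k_1+k_2)$. Hence in bidegree $(1,3)$ the symbol of $A=\{T_1,V\}$ is
$$
\tfrac32\big((k_2+k_3)k_1t_1+(k_3+k_1)k_2t_2+(k_1+k_2)k_3t_3\big),
$$
where $t_3=v\cdot((y_1\circ y_2)\circ y_3)$ and $t_1,t_2$ are defined cyclically. By Lemmas \ref{l.extend} and \ref{l.divide}(3), this is a multiple of $k_1k_2+k_2k_3+k_3k_1$. So $t_1=t_2=t_3$, which is associativity.
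\end{proof}

\subsection{Construction of conservation laws for identity diffusion matrix}\label{s.construct}
In each of the next two propositions we find a conservation law of order three by hand, and obtain the others from Lemma \ref{l.extend}. If the lemma applies at every step, the process ends in a conservation law. Indeed $\widehat T_l$ is a polynomial of negative degree, hence zero, and a nonzero bracket has at least one derivative.

\begin{proposition}\label{p.many}
If $(\Id,\sigma,0)$ is a system with $\sigma$ quadratic, then for each $l\geq3$ it has a conservation law of weight $l$ with leading coefficient $\Id$.
\end{proposition}

\begin{proof}
{\it Step 1: symmetric variables.} Let $\theta=\Phi'(\rho)$ and let $\Psi$ be the Legendre transform of $\Phi$. Then $\rho=\Psi'(\theta)$ and $\sigma=\Psi''(\theta)$. In this proof $\partial_w$ differentiates in $\theta$, so it is the derivative in $\rho$ in the direction $\sigma w$. Define
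$$
\langle v,w\rangle=v\cdot\sigma w,\qquad\Gamma(v,w)=\nabla_\rho(v\cdot\sigma w),\qquad\Gamma_v=\Gamma(v,\cdot).
$$
Then $\langle\Gamma(v,v'),w\rangle=\Psi'''(v,v',w)$, and so $\Gamma_v=\sigma^{-1}\partial_v\sigma$. The latter formula implies
\begin{equation}\label{e.flat}
(\partial_v\Gamma)_w-(\partial_w\Gamma)_v+[\Gamma_v,\Gamma_w]=0 .
\end{equation}
Writing $\sigma''$ for the second derivative in $\rho$, set
\begin{equation}\label{e.R}
R(v,v';w,w')=\langle(\partial_w\Gamma)(v,v'),w'\rangle=v\cdot\sigma''(\sigma w,\sigma w')v' .
\end{equation}
Differentiating the formula for $\Psi'''$ gives $R=\Psi''''(v,v',w,w')-\langle\Gamma(v,v'),\Gamma(w,w')\rangle$. Hence we have the symmetry
\begin{equation}\label{e.symmetry}
R(v,v';w,w')=R(w,w';v,v').
\end{equation}

Put $\xi=-u/2$ and $\eta=\theta_x-\xi$, and let $\alpha=\xi_x+\Gamma(\xi,\xi)$ and $\beta=\eta_x+\Gamma(\eta,\eta)$. The equations (\ref{e.mft}) read $\rho_t=(\sigma(\eta-\xi))_x$ and $u_t=(-u_x+\frac12\Gamma(u,u))_x$. Equivalently,
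\begin{equation}\label{e.symmetric}
\theta_x=\xi+\eta,\qquad\theta_t=\beta-\alpha,\qquad\xi_t=-\alpha_x,\qquad\eta_t=\beta_x .
\end{equation}
Here $\partial_t$ is the derivation defined by (\ref{e.mft}), so no existence theory is needed.

{\it Step 2: order three.} Define
$$
\nabla_x=\partial_x+\Gamma_\xi,\qquad\nabla_t=\partial_t-\Gamma_\alpha,\qquad\overline\nabla_x=\partial_x+\Gamma_\eta,\qquad\overline\nabla_t=\partial_t+\Gamma_\beta .
$$
By (\ref{e.symmetric}), $\partial\langle v,w\rangle=\langle\nabla v,w\rangle+\langle v,\overline\nabla w\rangle$ in both $x$ and $t$. Also
$$
\nabla_x\xi=\alpha,\qquad\nabla_t\xi=-\nabla_x\alpha,\qquad\overline\nabla_x\eta=\beta,\qquad\overline\nabla_t\eta=\overline\nabla_x\beta .
$$
By (\ref{e.symmetric}) and (\ref{e.flat}), $[\nabla_t,\nabla_x]=(\partial_\beta\Gamma)_\xi+(\partial_\eta\Gamma)_\alpha$. Therefore
\begin{equation}\label{e.derivative}
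\partial_t\langle\alpha,\eta\rangle=-\langle\nabla_x^2\alpha,\eta\rangle+\langle\alpha,\overline\nabla_x^{2}\eta\rangle+R(\xi,\xi;\beta,\eta)+R(\alpha,\xi;\eta,\eta).
\end{equation}
The first two terms cancel after integration by parts. Since $\sigma''$ is constant, (\ref{e.R}) gives
$$
(\partial_\eta R)(\xi,\xi;\eta,\eta)=2R(\xi,\xi;\Gamma(\eta,\eta),\eta).
$$
By (\ref{e.symmetry}) we likewise have $(\partial_\xi R)(\xi,\xi;\eta,\eta)=2R(\Gamma(\xi,\xi),\xi;\eta,\eta)$. As $\theta_x=\xi+\eta$, the last two terms of (\ref{e.derivative}) sum to $\frac12\partial_x\big(R(\xi,\xi;\eta,\eta)\big)$. Thus
$$
Q=2\int\langle\alpha,\eta\rangle\,dx=2\int(\rho_x-\sigma\xi)\cdot\big(\xi_x+\Gamma(\xi,\xi)\big)dx
$$
is a conservation law. It is polynomial, has weight three, and begins with $I_3$.

{\it Step 3: all orders.} Apply Lemma \ref{l.extend} with this $Q$, starting from (\ref{e.first}). All functionals involved are homogeneous in weight, so at step $j$ both $A$ and $B$ have degree $j+1$ in $u$. For $j\geq2$, Lemma \ref{l.divide}(2) and the identity $\Omega_3\widehat A=\Omega_2\widehat B$ show that $\Omega_2$ divides $\widehat A$. So the lemma applies at every step.
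\end{proof}

\begin{proposition}\label{p.one}
If $n=1$, $D=1$, and $\sigma$ and $F$ are quadratic, then for each $l\geq3$ there is a conservation law of order $l$ with leading coefficient one.
\end{proposition}

\begin{proof}
It suffices to find a polynomial conservation law consisting of $I_l$ and terms with fewer derivatives, since by Lemma \ref{l.order}(1) its order is $l$. This is an algebraic problem. We may allow complex coefficients and take real parts at the end.

Suppose first that $\sigma$ is not constant. Translate $\rho$ so that $\sigma(0)=0$, and remove the multiples of $\int u\,dx$ and $\int u\rho\,dx$ from $H$. Then $V$ is a combination of $u\rho^2$, $u^2\rho$ and $u^2\rho^2$.

Write $M=V_{u\rho}$. Both $(MV_{uu})_{\rho\rho}$ and $(MV_{\rho\rho})_{uu}$ equal $2V_{u\rho\rho}V_{uu\rho}+MV_{uu\rho\rho}$. So there is a polynomial $Y(\rho,u)$, with no terms of degree below four, such that
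$$
Y_{uu}=\tfrac32MV_{uu},\qquad Y_{\rho\rho}=\tfrac32MV_{\rho\rho} .
$$
Let $Q=\int\big(u\rho_{xx}+\frac32V_\rho\rho_x+Y\big)dx$. Integrating by parts,
\begin{align*}
\{Q,H\}={}&-\frac12\int\big(V_{uuu}u_x^3+V_{\rho\rho\rho}\rho_x^3\big)dx+\int\big(Y_\rho\,dV_u+Y_u\,dV_\rho\big)\\
&+\int\Big(\big(\tfrac32MV_{\rho\rho}-Y_{\rho\rho}\big)\rho_x^2-\big(\tfrac32MV_{uu}-Y_{uu}\big)u_x^2\Big)dx .
\end{align*}
The first and third integrands vanish. The one-form in the second integral is closed, because $Y_{\rho\rho}V_{uu}=Y_{uu}V_{\rho\rho}$. Hence $Q$ is conserved.

Apply Lemma \ref{l.extend} with this $Q$, starting from (\ref{e.first}). At step $j$, all terms of $A$ have $r+s\geq j+2$ and all terms of $B$ have $r+s\geq3$. By Lemma \ref{l.divide}(2), only the case $j=2$, $(r,s)=(2,2)$ needs checking. Let
$$
g(k,k')=\frac{(k+k')^l-k^l-(k')^l}{2kk'} .
$$
The ratio $\Omega_l/\Omega_2$ is $g(k_1,k_2)$ in bidegree $(1,2)$ and $g(p_1,p_2)$ in bidegree $(2,1)$. So in bidegree $(2,2)$ the symbol of $\{T_1,V\}$ is a linear combination of
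$$
(k_1+k_2)\big(g(p_1,p_2)-g(k_1,k_2)\big),\qquad(k_1-p_1)\big(g(k_2,k_1-p_1)-g(p_1,k_1-p_1)\big),
$$
and their images under $k_1\leftrightarrow k_2$ and $p_1\leftrightarrow p_2$. Each of these vanishes when $\{k_1,k_2\}=\{p_1,p_2\}$, and so is divisible by $\Omega_2$.

If $\sigma$ is constant, replace it by $\sigma+\epsilon\rho$ with $\epsilon\neq0$, and expand the resulting conservation law $T^\epsilon$ at $\rho=0$. After subtracting conservation laws of lower order, its only term of bidegree $(1,1)$ is $I_l$. The relations $\{T_j^\epsilon,I_2\}=-\{T_{j-1}^\epsilon,V^\epsilon\}$ then determine each $T_j^\epsilon$ from the previous one, within a finite dimensional space independent of $\epsilon$. By induction each $T_j^\epsilon$ converges as $\epsilon\to0$. The limit is the required conservation law.
\end{proof}

\subsection{General diffusion matrices}\label{s.general}
In this subsection $F=0$ and $\ell_a=d_a^{-1/2}$. By Lemma \ref{l.order}(2) we may take conservation laws to be homogeneous in weight. Let $Q$ be such a law, of weight $m\geq2$. By Lemma \ref{l.order}(3) it vanishes at $u=0$. Writing $\int u\cdot K\,dx$ for its part linear in $u$, we obtain
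\begin{equation}\label{e.linearpart}
\Big\{\int u\cdot K\,dx,\int u\cdot D\rho_x\,dx\Big\}=0 .
\end{equation}
This says that the flows $h_t=D(h_x)h_{xx}$ and $h_\tau=K$ commute. The next lemma computes the first canonical density of this pair in the sense of \cite{MSY}.

\begin{lemma}\label{l.affine}
Suppose that $Q$ has leading coefficient $c(\rho)P_a$. Then $c$ is a nonzero constant times $d_a^{m/2}$. If $m\geq3$, then $\ell_a$ is affine.
\end{lemma}

\begin{proof}
Let $\cG=D\partial_x^2+\cdots$ and $\cK=cP_a\partial_x^m+\cdots$ be the linearizations of the two flows. Linearizing their commutation relation gives
$$
\partial_t\cK-[\cG,\cK]=\partial_\tau\cG,
$$
and the right side is an operator of order at most two.

Work near a point of $U$. For a formal pseudo-differential operator $\cT=(\Id+\cT_1\partial_x^{-1}+\cT_2\partial_x^{-2})\cT_0$, replace $\cK$ by $\cT\cK\cT^{-1}$ and $\cG$ by $\cT\cG\cT^{-1}+(\partial_t\cT)\cT^{-1}$. This conjugates $\partial_t\cK-[\cG,\cK]$, so its order is still at most two. Choose $\cT_0(\rho)$ to diagonalize $D$. Since the $d_b$ are distinct, we can then choose $\cT_1$ and $\cT_2$ in turn to remove the off-diagonal blocks from the coefficients of $\partial_x^1$ and $\partial_x^0$ in $\cG$. It follows that the $(a,a)$ blocks satisfy
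\begin{equation}\label{e.block}
\partial_t\cK_{aa}=[\cG_{aa},\cK_{aa}]\quad\text{up to order }\max(m-1,2).
\end{equation}
Their leading coefficients are the scalars $d_a$ and $c$. The coefficient of $\partial_x^{m+1}$ in (\ref{e.block}) gives $2d_ac_x=mc\,(d_a)_x$, which proves the first claim.

Let $m\geq3$, normalize $c=\ell_a^{-m}$, and put $\delta=\ell_a^{-1}\partial_x$. Write
$$
\cG_{aa}=\delta^2+B_1\delta+\cdots,\qquad\cK_{aa}=\delta^m+B_2\delta^{m-1}+\cdots .
$$
The coefficient of $\delta^m$ in (\ref{e.block}) gives
$$
-m\,\ell_a^{-1}(\ell_a)_t\,\Id=2\delta(B_2)-m\,\delta(B_1)+[B_1,B_2].
$$
Taking the trace, $-m\dim(E_a)\,(\ell_a)_t=\partial_x\tr(2B_2-mB_1)$. Since $\rho_t=(D\rho_x)_x$, integration yields $\int\ell_a''(\rho_x,D\rho_x)\,dx=0$. Testing this on small oscillations gives $\ell_a''(y,Dy)=0$ for all $y$. By polarization, $(d_b+d_{b'})\ell_a''(y,z)=0$ for $y\in E_b$ and $z\in E_{b'}$. So $\ell_a''=0$.
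\end{proof}

The next lemma uses the principle of Zakharov-Schulman \cite{ZS} that an additional conservation law forces resonant three-wave interactions to vanish.

\begin{lemma}\label{l.threewave}
Suppose that $(D,\sigma,0)$ is integrable, and let $\lambda_a=\ell_a'/\ell_a$. For every vector field $Z$ with values in $\ker P_a$ and every vector $y$,
\begin{equation}\label{e.leaves}
\partial_yZ-\lambda_a(Z)\,y\in\ker P_a .
\end{equation}
\end{lemma}

\begin{proof}
Expand (\ref{e.linearpart}) at any point of $U$ and take the symbol in bidegree $(1,2)$. Let the $u$-leg satisfy $v=P_a^{\top}v$, and let the $\rho$-legs be $y\in E_b$ and $z\in E_c$, with momenta $k_1$ and $k_2$. The symbol of $\int u\cdot D\rho_x\,dx$ is the linear form
$$
\Lambda=v\cdot\big(k_1(\partial_zD)y+k_2(\partial_yD)z\big).
$$
Use the conservation law attached to a mode $e$, of order $m$. Its leading coefficient never vanishes, by Lemma \ref{l.affine}. So (\ref{e.multiplier}) shows that
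$$
\Omega:=d_a(k_1+k_2)^2-d_bk_1^2-d_ck_2^2\quad\text{divides}\quad\big(\delta_{ea}(k_1+k_2)^m-\delta_{eb}k_1^m-\delta_{ec}k_2^m\big)\Lambda .
$$

If $b,c\neq a$, take $e=a$. Since $d_b+d_c>0$, the form $\Omega$ is coprime to $k_1+k_2$. Hence $\Lambda=0$, and
\begin{equation}\label{e.caseone}
P_a(\partial_yD)z=0 .
\end{equation}
If $b=a\neq c$, take $e=c$. Now $\Omega=k_2\big(2d_ak_1+(d_a-d_c)k_2\big)$, and the second factor must divide $\Lambda$. Hence
\begin{equation}\label{e.casetwo}
2d_aP_a(\partial_yD)z=(d_a-d_c)P_a(\partial_zD)y=(d_a-d_c)(\partial_zd_a)\,y .
\end{equation}

By linearity we may assume that $Z$ takes values in a single $E_c$ with $c\neq a$. Differentiating $DZ=d_cZ$ gives $P_a(\partial_yD)Z=(d_c-d_a)P_a\partial_yZ$. Together with (\ref{e.caseone}) and (\ref{e.casetwo}), this shows that for every $y$
$$
P_a\partial_yZ=-\frac{\partial_Zd_a}{2d_a}\,P_ay=\lambda_a(Z)P_ay,
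$$
which is (\ref{e.leaves}).
\end{proof}

\begin{proposition}\label{p.split}
If $(D,\sigma,0)$ is integrable, then it is a product of systems $(\Id,\sigma^a,0)$ with $\sigma^a$ quadratic.
\end{proposition}

\begin{proof}
{\it Step 1: the frames.} By Lemma \ref{l.affine}, each $\ell_a$ is affine. For $Z\in\ker P_a(\rho)$, define a linear functional $\widetilde Z$ on the $(n+1)$-dimensional space of affine functions by
$$
\widetilde Z(L)=L'Z-\lambda_a(Z)L(\rho)=\ell_a\,\partial_Z(L/\ell_a).
$$
The map $Z\mapsto\widetilde Z$ is injective. Let $Z$ be a vector field with values in $\ker P_a$. Since $\ell_a$ is affine, differentiation gives $\partial_y\widetilde Z=\widetilde{Z_1}$ with $Z_1=\partial_yZ-\lambda_a(Z)y$. By Lemma \ref{l.threewave}, $Z_1$ also takes values in $\ker P_a$. So the subspace $\{\widetilde Z:Z\in\ker P_a(\rho)\}$ does not depend on $\rho$.

Its annihilator has dimension $\dim E_a+1$ and contains $\ell_a$. Complete $\ell_a$ to a basis of the annihilator, and let $L_a$ consist of the added functions. At any point, the differential of $L/\ell_a$ vanishes only when $L$ is a multiple of $\ell_a$. Hence the differential of $\rho^a=L_a/\ell_a$ has kernel exactly $\ker P_a$. In the notation of Section \ref{s.frames}, $N$ is therefore invertible and $N_aD=\ell_a^{-2}N_a$.

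{\it Step 2: the mobility splits.} Since $D\sigma$ is symmetric, $(d_a-d_b)N_a\sigma N_b^{\top}=0$. Define $\sigma^a=\ell_aN_a\sigma N_a^{\top}$ and $g_a=(\sigma^a)^{-1}$, which so far are functions of $\rho$. The Einstein relation becomes
\begin{equation}\label{e.hessian}
\Phi''(y,y')=\sum_a\ell_a\,g_a(\partial_y\rho^a,\partial_{y'}\rho^a).
\end{equation}
For any function $f$, the Hessian of $\ell_af(\rho^a)$ is $\ell_af''(\partial_y\rho^a,\partial_{y'}\rho^a)$. Fix $\bar\rho\in U$, and let $\widetilde\Phi=\Phi-\sum_a\ell_af_a(\rho^a)$, where $f_a$ is quadratic with Hessian $g_a(\bar\rho)$. Then $\widetilde\Phi''$ is given by (\ref{e.hessian}) with $g_a-g_a(\bar\rho)$ in place of $g_a$. So at $\bar\rho$,
$$
\widetilde\Phi'''(z,y,y')=\sum_a\ell_a\,(\partial_zg_a)(\partial_y\rho^a,\partial_{y'}\rho^a).
$$
The left side is symmetric in $z,y,y'$. Take $y,y'\in E_a$ and $z\in E_b$ with $b\neq a$. Exchanging $y$ and $z$ shows that $\partial_zg_a=0$. The fibers of $\rho^a$ in $U$ are convex, so $g_a$ is a function of $\rho^a$ alone. Taking $z\in E_a$ instead shows that the derivative of $g_a$ is totally symmetric. Thus $g_a$ is a Hessian on the convex set $\rho^a(U)$. It follows that each $(\Id,\sigma^a,0)$ is a system, and $(D,\sigma,0)$ is their product.

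{\it Step 3: the factors are quadratic.} Consider the fields for which $\rho^b=\rho^b(\bar\rho)$ and $u^b=0$ for all $b\neq a$. They are parametrized by $(\rho^a,u^a)$, with $\rho^a$ ranging over an open set. By Lemma \ref{l.product}, the evolution preserves this set of fields and restricts to the evolution of the $a$-th factor. So the conservation law attached to mode $a$ restricts to a conservation law of that factor. Its part linear in $u^a$ is $\int u^a\cdot N_aK\,dx^a$. Hence it has order $m\geq3$ and leading coefficient $c\,\ell_a^m\,\Id$. By Proposition \ref{p.necessary} and analyticity, $\sigma^a$ is quadratic.
\end{proof}

\subsection{Proofs of the classification theorems}

\begin{proof}[Proof of Theorem \ref{t.many}]
Clearly (2) implies (1), and Proposition \ref{p.split} shows that (1) implies (3). Assume (3). By Proposition \ref{p.many} and Lemma \ref{l.product}, each factor $b$ gives a conservation law of order $m$ with leading coefficient $\ell_b^{-m}N^{-1}\Pi_bN$. Summing over the factors with $\ell_b^{-2}=d_a$ gives (2).
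\end{proof}

\begin{proof}[Proof of Theorem \ref{t.drift}]
By Lemma \ref{l.order}(2), $(D,\sigma,0)$ is integrable. The statement about $F$ is Proposition \ref{p.necessary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.one}]
We first show that a conservation law $Q$ of order at most two lies in the span of (\ref{e.trivial}). If its order is two, then Lemmas \ref{l.order}(2) and \ref{l.affine} show that its leading coefficient is a constant multiple of $D$. After subtracting a multiple of $H$, the order is at most one by Lemma \ref{l.order}(1). By Lemma \ref{l.order}(3) we may then assume that $Q=\int uK(\rho)\,dx$. This functional is also conserved by $(D,\sigma,0)$, which gives $K'(\rho)(D\rho_x)_x=(DK'(\rho)\rho_x)_x$. Hence $K$ is affine, as required.

Next, suppose that $\ell=D^{-1/2}$ is affine. Choose an affine function $L$ with $L'\ell-L\ell'=1$. Then $N=1/\ell$, and (\ref{e.product}) is a change of frame to the system $(1,\sigma^1,F^1)$ defined by
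$$
\ell\sigma=\ell^2\,\sigma^1(L/\ell),\qquad\ell F=\ell^2\,F^1(L/\ell).
$$
So $\sigma^1$ and $F^1$ are quadratic exactly when $\ell\sigma$ and $\ell F$ are. This change of frame is invertible, so by Lemma \ref{l.product} it matches the conservation laws of the two systems and preserves their orders.

Assume (1). Then there is a conservation law of order at least three. By Lemmas \ref{l.order} and \ref{l.affine}, $\ell$ is affine. Proposition \ref{p.necessary}, applied in the new frame, gives (3). If (3) holds, then Proposition \ref{p.one} in the new frame, together with (\ref{e.trivial}), gives (2). Finally, (2) clearly implies (1).
\end{proof}

\begin{remark}
The conservation laws constructed in Theorems \ref{t.one} and \ref{t.many} commute with one another. The bracket of two of them is a conservation law. By Lemma \ref{l.order}(3), its term of bidegree $(1,1)$ is the bracket of their terms of bidegree $(1,1)$. This vanishes because the matrices involved commute. By (\ref{e.claim}) with $m=-1$, the whole bracket vanishes.
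\end{remark}

\section{Discussion, related work and open problems}\label{s.discuss}

We close with a few comments on the literature, and on what the results above leave undecided.

\subsection{Other classifications of integrable equations}
Besides \cite{MSY}, the nearest classification results concern polynomial systems with constant leading coefficients. Svinolupov related multi-component Burgers equations to left-symmetric algebras \cite{Sv1}, and multi-component nonlinear Schr\"odinger equations to Jordan pairs \cite{Sv2}. A commutative left-symmetric algebra is associative, so the condition in Theorem \ref{t.drift} is the counterpart of his. Sanders-Wang \cite{SW2} classified a class of homogeneous second order systems with two components. In Theorem \ref{t.many} the number of components is arbitrary, no polynomial form is assumed, and both the eigenvalues and the eigenspaces of the leading coefficient may vary.

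\subsection{Symmetric spaces and quadratic variance functions}
The equations (\ref{e.symmetric}) are a real form of the Schr\"odinger map flow into the K\"ahler manifold with potential $\Psi$, and $R$ is its curvature tensor up to normalization. Step 2 in the proof of Proposition \ref{p.many} rests on the fact that this curvature is parallel when $\sigma$ is quadratic. The integrability of such flows on Hermitian symmetric spaces goes back to Fordy-Kulish \cite{FK}. The description of the exclusion and KMP fluctuation theories by classical spin chains appears in \cite{TKL}. When $\Psi$ is the cumulant generating function of a one-site equilibrium law, $\sigma$ is its variance function. Quadratic variance functions were studied by Morris \cite{Mor} and Casalis \cite{Cas}, and by Theorem \ref{t.many} each of their families gives an integrable theory.

\subsection{Drift for several species}
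We do not classify the integrable drifts when $n\geq2$. Such a drift need not respect the splitting of Theorem \ref{t.many}, since a system with constant $D$ and $\sigma$ and any linear $F$ has linear equations. Even for $D=\Id$, we do not claim that the conditions of Theorem \ref{t.drift} are sufficient.

\subsection{Large deviation functions}
Our results concern local conservation laws of (\ref{e.mft}). They do not exclude an explicit solution of a particular variational problem in a non-integrable theory. In the integrable cases, computing the statistics of the current also requires solving a two-time boundary value problem, as in \cite{KLD,BSM,MMS}. It is natural to attempt this for the matrix KMP mobility, and for products in which the observable involves more than one frame.

\begin{thebibliography}{BDGJL15}

\bibitem[BDGJL15]{BDGJL} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim. Macroscopic fluctuation theory. {\it Rev. Mod. Phys.} 87:593--636, 2015.

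\bibitem[BSM22]{BSM} E. Bettelheim, N. R. Smith, B. Meerson. Inverse scattering method solves the problem of full statistics of nonstationary heat transfer in the Kipnis-Marchioro-Presutti model. {\it Phys. Rev. Lett.} 128:130602, 2022.

\bibitem[Cas96]{Cas} M. Casalis. The $2d+4$ simple quadratic natural exponential families on $\R^d$. {\it Ann. Statist.} 24:1828--1854, 1996.

\bibitem[CDE03]{CDE} M. Clincy, B. Derrida, M. R. Evans. Phase transition in the ABC model. {\it Phys. Rev. E} 67:066115, 2003.

\bibitem[FH17]{FH} T. Funaki, M. Hoshino. A coupled KPZ equation, its two types of approximations and existence of global solutions. {\it J. Funct. Anal.} 273:1165--1204, 2017.

\bibitem[FK83]{FK} A. P. Fordy, P. P. Kulish. Nonlinear Schr\"odinger equations and simple Lie algebras. {\it Commun. Math. Phys.} 89:427--443, 1983.

\bibitem[GD75]{GD} I. M. Gel'fand, L. A. Dikii. Asymptotic behaviour of the resolvent of Sturm-Liouville equations and the algebra of the Korteweg-de Vries equations. {\it Russian Math. Surveys} 30(5):77--113, 1975.

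\bibitem[KLD21]{KLD} A. Krajenbrink, P. Le Doussal. Inverse scattering of the Zakharov-Shabat system solves the weak noise theory of the Kardar-Parisi-Zhang equation. {\it Phys. Rev. Lett.} 127:064101, 2021.

\bibitem[Mee26]{Mee} B. Meerson. Exact nonstationary heat-excess statistics in the weakly asymmetric Kipnis-Marchioro-Presutti model. arXiv:2611.31303.

\bibitem[MMS22]{MMS} K. Mallick, H. Moriya, T. Sasamoto. Exact solution of the macroscopic fluctuation theory for the symmetric exclusion process. {\it Phys. Rev. Lett.} 129:040601, 2022.

\bibitem[Mor82]{Mor} C. N. Morris. Natural exponential families with quadratic variance functions. {\it Ann. Statist.} 10:65--80, 1982.

\bibitem[MSY87]{MSY} A. V. Mikhailov, A. B. Shabat, R. I. Yamilov. The symmetry approach to the classification of non-linear equations. Complete lists of integrable systems. {\it Russian Math. Surveys} 42(4):1--63, 1987.

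\bibitem[RGIB23]{RGIB} P. Rizkallah, A. Grabsch, P. Illien, O. B\'enichou. Duality relations in single-file diffusion. {\it J. Stat. Mech.} 013202, 2023.

\bibitem[Svi89]{Sv1} S. I. Svinolupov. On the analogues of the Burgers equation. {\it Phys. Lett. A} 135:32--36, 1989.

\bibitem[Svi92]{Sv2} S. I. Svinolupov. Generalized Schr\"odinger equations and Jordan pairs. {\it Commun. Math. Phys.} 143:559--575, 1992.

\bibitem[SW98]{SW1} J. A. Sanders, J. P. Wang. On the integrability of homogeneous scalar evolution equations. {\it J. Differential Equations} 147:410--434, 1998.

\bibitem[SW04]{SW2} J. A. Sanders, J. P. Wang. On the integrability of systems of second order evolution equations with two components. {\it J. Differential Equations} 203:1--27, 2004.

\bibitem[TKL08]{TKL} J. Tailleur, J. Kurchan, V. Lecomte. Mapping out-of-equilibrium into equilibrium in one-dimensional transport models. {\it J. Phys. A} 41:505001, 2008.

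\bibitem[ZRP26]{ZRP} Large deviations of nonstationary mass transfer in a weakly asymmetric zero-range process: an exact inverse-scattering solution. Preprint, arXiv:2612.20705.

\bibitem[ZS80]{ZS} V. E. Zakharov, E. I. Schulman. Degenerative dispersion laws, motion invariants and kinetic equations. {\it Physica D} 1:192--202, 1980.

\end{thebibliography}

\end{document}
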